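\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,xspace,hyperref}
\usepackage[margin=1.0in]{geometry}
\AtEndEnvironment{proof}{\qed}

\newcommand{\mc}{\operatorname{mc}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sys}{\mathcal S}
\newcommand{\prob}{\mathbb P}
\newcommand{\expect}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\agw}{\alpha_{GW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MC}{\textsc{Maximum Cut}\xspace}
\newcommand{\CSP}{\textsc{Boolean Max-2-CSP}\xspace}

\begin{document}
\title{Maximum Cut beyond Interval Graphs: No PTAS on Disk Graphs, and a PTAS for Bounded Mim-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Maximum Cut beyond Interval Graphs}
\institute{}
\maketitle

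\begin{abstract}
We prove that, for some constant $c>0$, it is NP-hard to approximate \MC within a factor $1-c$ on unweighted disk graphs, even when the disks are given.
Thus, unless $\mathrm P=\mathrm{NP}$, disk graphs have no polynomial-time approximation scheme (PTAS), although their subclasses of interval graphs, unit disk graphs and planar graphs all do.
The proof has two parts.
The first is a PCP theorem for constraint graphs that, apart from small local pieces, fit into a book with a constant number of pages.
The second is a geometric construction that superimposes the pages.
We also give a randomized PTAS for \MC, and for every Boolean constraint satisfaction problem of arity two, on graphs given with a decomposition of bounded mim-width.
This extends the recent schemes for interval graphs and for graphs of bounded rank-width to a class containing both.
\end{abstract}

\section{Introduction}

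In the \MC problem, we must split the vertices of a graph $G=(V,E)$ into two parts so that as many edges as possible run between them.
This paper asks how far beyond interval graphs the problem has a polynomial-time approximation scheme (PTAS).
We consider one geometric and one structural generalization of interval graphs.

A graph is a \emph{disk graph} if its vertices can be mapped to closed disks in the plane, of arbitrary radii, so that two vertices are adjacent exactly when their disks meet.
Disk graphs are the two-dimensional analogue of interval graphs, and they contain all interval graphs, unit disk graphs and planar graphs.
They are a standard setting for approximation schemes, which exist for \textsc{Independent Set} and \textsc{Vertex Cover}~\cite{EJS05}, \textsc{Dominating Set}~\cite{GP10} and \textsc{Clique}~\cite{BBB21}.

A graph has small \emph{mim-width}~\cite{Vat12} if it can be decomposed recursively along cuts that contain no large induced matching.
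Interval graphs have mim-width at most one, and mim-width never exceeds rank-width.
It is also bounded on circular-arc, permutation, trapezoid, convex and $k$-polygon graphs~\cite{BV13}, and on all powers of these graphs~\cite{JKST19}.

On general graphs, Goemans and Williamson achieve the ratio $\agw\approx0.878$~\cite{GW95}.
This is optimal under the Unique Games Conjecture~\cite{KKMO07,MOO10}, and a recent preprint states the same bound as an NP-hardness result~\cite{OAI26}.
Structured graphs can be much easier.
The problem is polynomial on planar graphs~\cite{Had75}.
On unit disk graphs it is NP-hard~\cite{DK07}, but the bisection scheme of Jansen, Karpinski, Lingas and Seidel~\cite{JKLS05} gives a PTAS when the disks are known.

For interval graphs, NP-hardness was proved by Adhikary, Bose, Mukherjee and Roy~\cite{ABMR23}.
Ahn, DeHaan, Kim and Lee~\cite{ADKL25} were the first to beat $\agw$ on interval graphs and on split graphs, and they excluded a PTAS on split graphs under the Small Set Expansion Hypothesis.
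Ahmadzadeh and Alimi~\cite{AA26} and DeHaan and Lee~\cite{DL26} then independently found approximation schemes for interval graphs.
Both use a shifted hierarchy of cells, the device that handles disks of many sizes in~\cite{EJS05}, so one might expect their schemes to extend to the plane.
Our main result is that no scheme does, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:disk}
There is a constant $c>0$ such that approximating \MC within a factor $1-c$ is NP-hard on unweighted disk graphs, even if a representation by disks with rational centers and radii is given.
\end{theorem}

Every disk graph is an intersection graph of balls in $\mathbb R^d$ for all $d\ge2$.
So, assuming $\mathrm P\neq\mathrm{NP}$, \MC has a PTAS on $d$-dimensional ball graphs if and only if $d=1$.
We know of no earlier constant-factor hardness for \MC on disk graphs under any hypothesis.
The closest results are those for split graphs~\cite{ADKL25} and chordal graphs~\cite{AA26}.
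In those classes a new vertex may be attached to any pair of vertices in a clique, so an arbitrary graph can be encoded directly.
Disks do not allow this, and our proof needs hard instances of a new shape (Theorem~\ref{thm:pcp}).

For the structural generalization the answer is positive.
An instance of \CSP places a satisfiable constraint on the two Boolean endpoints of each edge of a simple graph, and asks to satisfy as many constraints as possible.
\MC is a special case.
DeHaan and Lee~\cite{DL26} gave a randomized PTAS for this problem on interval graphs and on graphs of bounded rank-width.
The next theorem implies both results and covers all the classes of bounded mim-width listed above.

\begin{theorem}\label{thm:mim}
Given $\eps>0$, an instance of \CSP on an $n$-vertex graph, and a branch decomposition of this graph of mim-width at most $w$, a randomized algorithm finds an assignment of expected value at least $1-\eps$ times the optimum in time $n^{\poly(w/\eps)}$.
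\end{theorem}

Table~\ref{tab:results} shows where these theorems fit.
The constant in Theorem~\ref{thm:disk} is very small, and we do not determine whether $\agw$ can be beaten on disk graphs.

\begin{table}
\centering
\def\arraystretch{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & algorithm & hardness \\ \hline
General graphs & $\agw$ \cite{GW95} & $\agw+\eps$ $^\dagger$ \cite{KKMO07,MOO10} \\ \hline
Chordal graphs & $\agw$ \cite{GW95} & $84/85+\eps$ \cite{AA26} \\ \hline
Split graphs & $\agw+10^{-16}$ \cite{ADKL25} & $1-c$ $^\star$ \cite{ADKL25} \\ \hline
Planar graphs & exact \cite{Had75} & \\ \hline
Unit disk graphs & PTAS \cite{JKLS05} & NP-hard \cite{DK07} \\ \hline
Interval graphs & PTAS \cite{AA26,DL26} & NP-hard \cite{ABMR23} \\ \hline
Bounded mim-width & \textbf{PTAS} & NP-hard \cite{ABMR23} \\ \hline
Disk graphs & $\agw$ \cite{GW95} & $\mathbf{1-c}$ \\ \hline
\end{tabular}
\caption{Approximability of \MC, with new results in bold. The symbols $^\dagger$ and $^\star$ indicate that the cited proof assumes the Unique Games Conjecture or the Small Set Expansion Hypothesis, respectively.}
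\label{tab:results}
\end{table}

\subsection{Our Techniques}

\subsubsection{Superimposing Pages.}
Take a disk $B$ and a set of non-crossing chords.
For each chord we can perturb $B$ so that the perturbed disk sticks out beyond all the others at the two ends of the chord.
It then acts as a wire between these two places.
One set of non-crossing chords, called a \emph{page}, carries only a planar structure.
To use several pages, we repeat each wire on page $p$ exactly $Q^p$ times, for a large $Q$, and we draw it slightly smaller than the wires on earlier pages.
A small disk that reaches in to touch this wire also meets the wires on earlier pages.
These have so few copies that the unwanted edges are negligible.
The resulting graph has size exponential in the number of pages.

\subsubsection{Hard Instances with Few Pages.}
Any constraint graph fits into a constant number of pages after each edge is replaced by a long path~\cite{DuW05}.
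Long paths destroy a constant gap, since breaking one edge breaks the whole path.
We route the paths through $\Z_N$ using only the moves $x\mapsto2x$ and $x\mapsto x\pm1$.
We then restore the gap by storing at each position $z$ the data of all positions in $z+S$, where $S$ is a small pseudorandom set with $2S=S$.
The moves map translates of $S$ to translates of $S$, and a symmetry test forces nearly all copies of a datum to agree.
A monotone expander~\cite{BY13} lets us express all tests through a constant number of order-preserving maps, each of which costs two pages.

Reducing the alphabet then creates unstructured pieces of polylogarithmic size.
Each piece gets its own disk $B$, for which $Q$ is only polylogarithmic, so we can afford $\mathcal O(\sqrt{\log n})$ pages there.

Routing a PCP through a fixed network goes back to Polishchuk and Spielman~\cite{PS94}.
The closest precedents for our amplification step are the work of Dinur and Meir~\cite{DM11}, who exploit the linear structure of de Bruijn graphs, and that of Bafna, Minzer and Vyas~\cite{BMV24}, who preserve the gap by fault-tolerant routing on high-dimensional expanders.

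\subsubsection{Remembering a Random Part of the Past.}
For Theorem~\ref{thm:mim} we start from the recursion of DeHaan and Lee~\cite{DL26}.
It splits the graph in two, guesses the effect of the second part on the first, solves the first part, and then solves the second part against that solution.
With bounded rank-width a guess takes $\mathcal O(1)$ bits.
With bounded mim-width it takes $\mathcal O(\log n)$ bits, so the guesses along a branch of the recursion take $\mathcal O(\log^2n)$ bits.
We remember only a rescaled random part of each guess, $\mathcal O(\log n)$ bits in total, and optimize by dynamic programming.
Each guess is made before the coins that decide what is remembered.
The errors therefore form a martingale, and the optimizer cannot exploit them.
Randomized rounding of dynamic programs was used earlier by Lampis~\cite{Lam14} for counters.

\subsection{Preliminaries}

\subsubsection{Graphs.}
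Graphs are simple and unweighted.
We write $N(u)$ and $d_u$ for the neighborhood and degree of $u$, $N(U):=\bigcup_{u\in U}N(u)$, and $E[A]$ for the set of edges inside $A$.
The size of a maximum cut is $\mc(G)$, and $\uc(G):=|E|-\mc(G)$.
Logarithms written $\log$ are binary.

A \emph{branch decomposition} is a tree of maximum degree three whose leaves are the vertices of $G$.
Each tree edge splits $V$ into two sides, and the edges of $G$ between the sides form a bipartite graph.
The decomposition has \emph{mim-width} at most $w$ if none of these bipartite graphs has an induced matching with more than $w$ edges.

\subsubsection{Systems of Equations.}
A \emph{system} $\sys$ has variables with values in $\{\pm1\}$ and equations $x_ux_v=\sigma_e$, where $\sigma_e\in\{\pm1\}$.
Each equation $e=uv$ has two \emph{ends}, one at $u$ and one at $v$, and a positive integer weight $w_e$ written in unary.
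Parallel equations and loops are allowed.
We write $W$ for the total weight and $\unsat(\sys)$ for the least weight that an assignment violates.
To \emph{subdivide} $e$ is to replace it by a path of equations of weight $w_e$ through new variables, one with sign $\sigma_e$ and the others with sign $+1$.
This does not change $\unsat(\sys)$.

\subsubsection{Layouts.}
Suppose the variables are linearly ordered.
A \emph{page} is a set of non-loop equations containing no two equations $uv$ and $u'v'$ with $u<u'<v<v'$.
A \emph{$(P,L,M)$-layout} consists of a linear order of the variables, a partition of this order into intervals called \emph{blocks}, and a partition of the equations into
\begin{enumerate}
\item at most $P$ \emph{global} pages, and
\item for each block, at most $L$ \emph{local} pages, which together contain at most $M$ equations, all with both ends in the block.
\end{enumerate}
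A partial map between ordered sets is \emph{increasing} if it is strictly increasing on its domain.

\section{Realizing Layouts with Disks}\label{sec:geometry}

The goal of this section is the following reduction.

\begin{theorem}\label{thm:realize}
Let $\sys$ be a system with a $(P,L,M)$-layout, where $P,L,M\ge1$, and let $\eta\in(0,1)$ be rational.
In time polynomial in $(16W/\eta)^P+(16M/\eta)^L$, one can compute a positive integer $R$ and a family of disks with rational centers and radii whose intersection graph $G$ satisfies $|E(G)|\le8RW$ and
\[
R\cdot\unsat(\sys)\le\uc(G)\le R\cdot(\unsat(\sys)+\eta W).
\]
\end{theorem}

\subsection{The Gadgets}

Delete unused variables, so that at most $2W$ remain.
Call the set of all global pages a \emph{book}, and likewise the set of local pages of each block.
Number the pages of each book $1,2,\ldots$, and let $p(e)$ be the number of the page containing $e$.
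For a book with $k$ equations, let $Q$ be the least power of two with $Q\ge4(k+1)/\eta$, and give each equation $e$ of the book the \emph{multiplicity} $\mu_e:=Q^{p(e)}$.
Let $R$ be the least power of two with
\[
R\ge\frac1\eta\Big(2W+\sum_e\mu_e\Big)^2 .
\]
Every $\mu_e$ divides $R$, and $R$ is polynomial in the quantity given in Theorem~\ref{thm:realize}.
The graph $G$ has the following vertices and \emph{principal} edges.
\begin{enumerate}
\item Each variable $v$ has a vertex $X_v$.
\item Each equation $e$ has $\mu_e$ vertices called its \emph{wires}.
\item Each end of $e$ has $w_eR/\mu_e$ vertices called \emph{probes}. Each of them is joined to all wires of $e$.
\item Each probe of an end of $e$ at $v$ is joined to $X_v$ by $\mu_e$ internally disjoint paths, whose interiors are new and are called \emph{links}. If $\sigma_e=-1$, the links at one chosen end of $e$ have two vertices. All other links have one vertex.
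\end{enumerate}
We call $G$ \emph{faithful} if it contains all principal edges, and each of its other edges joins
\begin{enumerate}
\item[(a)] two vertices each of which is a wire or a variable vertex, or
\item[(b)] a probe of an end at $v$ and the vertex $X_v$, or
\item[(c)] a probe of $e$ and a wire of an equation $e'$ in the same book with $p(e')<p(e)$.
\end{enumerate}

\begin{lemma}\label{lem:faithful}
Every faithful graph satisfies the bounds in Theorem~\ref{thm:realize}.
\end{lemma}

\begin{proof}
By the choice of $R$, there are at most $\eta R/2$ edges of type (a).
A probe of $e$, in a book with $k$ equations, has at most $1+kQ^{p(e)-1}\le\eta\mu_e/4$ edges of types (b) and (c).
As $e$ has $2w_eR/\mu_e$ probes, there are at most $\eta RW/2$ such edges overall.
So at most $\eta RW$ edges are not principal.

Fix $e=uv$.
Number its wires, the probes at each end, and the links of each probe.
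For each $i\le w_eR/\mu_e$ and $j\le\mu_e$, take the path that starts at $X_u$, passes through link $j$ of probe $i$, probe $i$ itself and wire $j$, and continues in the same way through the other end to $X_v$.
These $w_eR$ paths partition the principal edges of $e$.
They have length $6$ if $\sigma_e=1$ and length $7$ otherwise.
In particular, $|E(G)|\le7RW+\eta RW\le8RW$.

A cut of $G$ defines an assignment through the sides of the vertices $X_v$.
If the assignment violates $e$, each path of $e$ has an uncut edge.
This proves the lower bound.
Conversely, start from an optimal assignment, and alternate sides along the interior of each path of $e$, starting from $X_u$.
This is consistent, since a vertex has the same position on all paths through it.
Only the last edge of a path can be uncut, and only if $e$ is violated.
Adding the non-principal edges gives the upper bound.
\end{proof}

\subsection{Splitting a Disk into Wires}

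Two disks are \emph{$\xi$-close} if their centers are at distance at most $\xi$ and their radii differ by at most $\xi$.
The next lemma realizes one book.

\begin{lemma}\label{lem:split}
Let the probes of a book be pairwise disjoint disks that touch a disk $B$ from outside, and let $Z_e\subseteq\partial B$ be the set of contact points of the probes of $e$.
Suppose that
\begin{enumerate}
\item[$(*)$] every nonempty set of equations on one page contains an $e$ such that a line strictly separates $Z_e$ from the sets $Z_{e'}$ of its other members.
\end{enumerate}
Then, for every $\xi>0$, there are disks $D_e$ that are $\xi$-close to $B$, and a $\xi$-close replacement of each probe, such that every probe of $e$ meets $D_e$ and misses all $D_{e'}$ with $e'\ne e$ and $p(e')\ge p(e)$.
\end{lemma}

\begin{proof}
Assume that $B$ is the unit disk centered at the origin, and let $Z:=\bigcup_eZ_e$.
We first find affine functions $f_e:\mathbb R^2\to\mathbb R$ with
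\begin{equation}\label{eq:exposed}
f_{e'}(z)<f_e(z)\qquad\text{whenever }z\in Z_e,\ e'\neq e\text{ and }p(e')\ge p(e).
\end{equation}
Consider one page.
By applying $(*)$ repeatedly, we can order its equations $e_1,\ldots,e_k$ and find affine functions $\ell_j$ with $\ell_j\ge1$ on $Z_{e_j}$ and $\ell_j<0$ on $Z_{e_i}$ for all $i<j$.
Take an integer $\Gamma$ larger than $|\ell_j(z)|$ for all $j$ and all $z\in Z$, and put $f_{e_j}:=\Gamma^j\ell_j$.
For $z\in Z_{e_j}$ we have $f_{e_j}(z)\ge\Gamma^j$, while $f_{e_i}(z)<\Gamma^{i+1}\le\Gamma^j$ for $i<j$ and $f_{e_i}(z)<0$ for $i>j$.
So \eqref{eq:exposed} holds within each page.
After treating all pages, take $\Gamma'>2\max_{e,\,z\in Z}|f_e(z)|$ and subtract $\Gamma'p(e)$ from each $f_e$.
Now \eqref{eq:exposed} holds in full.

For $z\in Z_e$, choose a number $h_z<f_e(z)$ that exceeds all the values $f_{e'}(z)$ in \eqref{eq:exposed}.
Write $f_e(z)=\ip{c_e}{z}+a_e$, and let $\delta>0$ be small.
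Let $D_e$ have center $\delta c_e$ and radius $1+\delta a_e$.
The probe at $z$ has some radius $\rho$ and center $(1+\rho)z$.
Keep its center and change its radius to $\rho-\delta h_z$.
For any equation $e'$ with $\delta\|c_{e'}\|\le1/2$,
\[
0\le\|(1+\rho)z-\delta c_{e'}\|-\big(1+\rho-\delta\ip{c_{e'}}{z}\big)\le\delta^2\|c_{e'}\|^2 .
\]
Hence the distance between the centers of this probe and $D_{e'}$, minus the sum of their radii, is within $\delta^2\|c_{e'}\|^2$ of $\delta(h_z-f_{e'}(z))$.
For small $\delta$ it is negative when $e'=e$, and positive when $e'$ is as in \eqref{eq:exposed}.
\end{proof}

\subsection{Building the Disks}

A \emph{packing} is a finite family of disks with disjoint interiors.
A \emph{rung} between two disks $X$ and $Y$ is either one disk touching both, or two touching disks of which one touches $X$ but not $Y$ and the other touches $Y$ but not $X$.

\begin{lemma}\label{lem:rungs}
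Let $X$ and $Y$ be disks of a packing that touch at a point $o$.
In any neighborhood of $o$, we can add any number of pairwise disjoint rungs of either kind between $X$ and $Y$, so that the result is a packing and the rungs meet no other old disk.
The rungs occur in the same order along $\partial X$ and $\partial Y$ as one approaches $o$.
\end{lemma}

\begin{proof}
No third disk of the packing contains $o$.
An inversion centered at $o$ maps $X$ and $Y$ to the two half-planes that bound a strip.
It maps the other disks, and the complement of the neighborhood, into a bounded set.
Far out in the strip, place the rungs in a row with gaps between them.
Use one disk spanning the strip for the first kind, and two stacked disks of half that diameter for the second kind.
Then invert back.
\end{proof}

\begin{proof}[Theorem~\ref{thm:realize}]
By Lemma~\ref{lem:faithful}, it suffices to represent a faithful graph by disks.
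We first build a packing in four rounds.
Rounds 2--4 apply Lemma~\ref{lem:rungs} in pairwise disjoint small neighborhoods of contact points.
\begin{enumerate}
\item Take a disk $B_0$ for the global book. For the $i$th block take a small disk $B_i$ touching $B_0$. Make these small disks pairwise disjoint and place them around $B_0$ in the order of the blocks.
\item Between $B_0$ and $B_i$, insert one disk $X_v$ for each variable $v$ of block $i$. Do this so that all variables occur around $B_0$ in the order of the layout. Those of block $i$ then also occur in this order around $B_i$, in one of the two directions.
\item For each variable $v$ of block $i$ and each $B\in\{B_0,B_i\}$, insert between $B$ and $X_v$ the probes of all ends at $v$ in the book of $B$, one disk for each probe.
\item Between each probe and its disk $X_v$, insert the links of the probe as rungs.
\end{enumerate}

We must specify the order in round 3.
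Draw each page with non-crossing arcs above a line through the variables.
At each variable, this orders the ends on that page from left to right.
Place the probes along $\partial B$ so that those of one end are consecutive and the ends on each page follow this order, in the direction in which the variables increase.
In any nonempty set of equations on one page, an innermost arc $e$ has no end of another member between its own two ends.
So $Z_e$ lies on an arc of $\partial B$ that avoids the other sets $Z_{e'}$, and $(*)$ holds.

Enlarge the link disks slightly, so that their contacts become proper overlaps and no new intersection appears.
Choose $\xi>0$ so small that $\xi$-close replacements preserve these overlaps and keep all disjoint pairs disjoint.
Apply Lemma~\ref{lem:split} to each book, delete its disk $B$, and use $\mu_e$ copies of $D_e$ as the wires of $e$.

All principal edges are now present, and link disks have no other edges.
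In the packing, a probe touched only its links, its disk $X_v$ and the disk of its book.
By Lemma~\ref{lem:split}, its non-principal edges therefore have type (b) or (c).
All remaining edges have type (a), so the graph is faithful.

It remains to bound the sizes of the numbers.
There are $\mathcal O(RW)$ disks.
Round 1 can use rational points of the unit circle.
Two touching disks with rational centers and radii have a rational contact point and a rational unit normal, and inversion in the unit circle around a rational point preserves rationality.
If two disks, or points, are described by $b$-bit rationals, then any nonzero gap or overlap between them is at least $2^{-\mathcal O(b)}$.
So each of the four rounds, the enlargement and the choice of $\xi$ increase the bit length only polynomially.
The same holds in Lemma~\ref{lem:split}, where each $\ell_j$ solves a linear program and all exponents are at most $W$.
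\end{proof}

\section{Hardness of Approximating Maximum Cut on Disk Graphs}\label{sec:hardness}

We now construct hard systems for which Theorem~\ref{thm:realize} runs in polynomial time.

\begin{theorem}\label{thm:pcp}
There are constants $P,C,\gamma>0$ such that, given an integer $\tau$ and a system $\sys$ with a $(P,\,C\sqrt{\log W},\,(\log W)^C)$-layout, it is NP-hard to tell the following cases apart.

\textbf{Yes:} $\unsat(\sys)\le\tau$.

\textbf{No:} $\unsat(\sys)\ge\tau+\gamma W$.
\end{theorem}

The proof is a chain of deterministic polynomial-time reductions.
It uses four known results.

\begin{lemma}[PCP theorem \cite{ALMSS98,PY91}]\label{lem:start}
There are constants $\Delta,\gamma_0>0$ and a fixed alphabet $\Sigma=\{0,1\}^{\mathcal O(1)}$ for which the following is NP-hard.
Given a graph $H$ of maximum degree at most $\Delta$ with a constraint over $\Sigma$ on each edge, decide whether all constraints can be satisfied or every assignment violates at least $\gamma_0|V(H)|$ of them.
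\end{lemma}

\begin{lemma}[Bene\v{s} routing \cite{Ben64,Wak68}]\label{lem:benes}
Every permutation of $\{0,1\}^m$ can be written, in time $2^{\mathcal O(m)}$, as a composition of $2m-1$ permutations, each of which flips one particular coordinate in some of the strings and fixes all other strings.
\end{lemma}

\begin{lemma}[Monotone expanders \cite{BY13}]\label{lem:monotone}
There are constants $d,c_0>0$ such that, for every large enough $K$, one can construct in time $\poly(K)$ increasing partial maps $\psi_1,\ldots,\psi_d$ from $[K]$ to $[K]$ with $|\bigcup_i\psi_i(X)|\ge(1+c_0)|X|$ for all $X\subseteq[K]$ of size at most $K/2$.
\end{lemma}

\begin{lemma}[Assignment testers \cite{BGHSV06,DR06}]\label{lem:tester}
For every $\delta'>0$ there are $\rho>0$ and a polynomial-time algorithm that turns a Boolean circuit with inputs $X$ into a 3-CNF formula on variables $X\cup Y$ with two properties.
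Every accepted input extends to a satisfying assignment.
If an assignment violates less than a $\rho$ fraction of the clauses, then its restriction to $X$ is within relative distance $\delta'$ of an accepted input.
\end{lemma}

\subsection{Routing through a Cyclic Group}

Fix an instance $H$ of Lemma~\ref{lem:start}.
Below, \textbf{Yes} and \textbf{No} refer to its two cases.
After adding isolated vertices and halving $\gamma_0$, we may assume $V(H)=\{0,1\}^m$, with $m$ sufficiently large.
Let $N:=2^m-1$.

\begin{lemma}\label{lem:route}
There is a constant $\gamma_1>0$ such that we can construct circuits $C_x$, $x\in\Z_N$, of size $m^{\mathcal O(1)}$, each reading three labels of $\mathcal O(m^2)$ bits, with the following property.

\textbf{Yes:} Some labeling $(a_x)_{x\in\Z_N}$ satisfies $C_x(a_x,a_{2x},a_{x+1})$ for all $x$.

\textbf{No:} Every labeling fails $C_x(a_x,a_{2x},a_{x+1})$ for at least a $\gamma_1/m^2$ fraction of the $x$.
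\end{lemma}

\begin{proof}
Read strings as binary integers modulo $N$.
This identifies only $0^m$ and $1^m$.
Rotating a string to the left is the map $x\mapsto2x$, and flipping its last bit changes $x$ by $\pm1$.

Split $E(H)$ greedily into at most $2\Delta$ matchings, view each as an involution of $\{0,1\}^m$, and apply Lemma~\ref{lem:benes}.
Carry out each of the $2m-1$ permutations by $m$ rotations and one extra step, taken when the relevant coordinate is last.
In the extra step, each string flips its last bit or waits.
This gives each edge $uv$, oriented arbitrarily, a walk from $u$ to $v$ in $\Z_N$ with $T=\mathcal O(m^2)$ steps of the form $x\mapsto x$, $x\mapsto2x$ or $x\mapsto x\pm1$.
Every step permutes the strings, so at any time at most $4\Delta$ walks occupy the same position.

The label $a_x$ holds a symbol of $\Sigma$ for each vertex of $H$ congruent to $x$.
It also holds a symbol for each edge and time at which the walk of that edge is at $x$.
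For each edge $uv$ we check that its symbol at time $0$ is the symbol of $u$, that its symbols at consecutive times agree, and that its symbol at time $T$ and the symbol of $v$ satisfy the constraint of $uv$.
Each check reads only $a_x,a_{2x},a_{x+1}$ for some $x$ on the walk, and we make it part of $C_x$.

In the \textbf{Yes} case all checks can be passed.
In the \textbf{No} case the vertex symbols violate at least $\gamma_0N$ edges, and each of these has a failing check.
Each $C_x$ contains checks of only $\mathcal O(m^2)$ edges, which gives the bound.
\end{proof}

\subsection{Restoring a Constant Gap}

We need shifts that sample $\Z_N$ well and are closed under doubling.
They come from the standard derandomization~\cite{WX08} of the Alon--Roichman theorem.

\begin{lemma}\label{lem:shifts}
In time $\poly(N)$ we can find $s_1,\ldots,s_K\in\Z_N$ with $K=\Theta(m^6)$, and a permutation $\iota$ of $[K]$ with $s_{\iota(i)}=2s_i$, such that the following holds.
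If $f:\Z_N\to[0,1]$ has mean at most $0.01$, then $\bar f(x):=\frac1K\sum_if(x-s_i)$ exceeds $0.02$ for at most a $10^4/m^4$ fraction of the $x$.
\end{lemma}

\begin{proof}
Let $\lambda:=m^{-2}$ and $K_0:=\lceil4\lambda^{-2}\ln(2N)\rceil$.
Choose $K_0$ elements $s$ one at a time, and let $S_k$ be the sum of $\cos(2\pi ks/N)$ over the elements chosen so far.
By Hoeffding's lemma, a uniformly random next element multiplies $\sum_{k\ne0}\cosh(\lambda S_k)$ by at most $e^{\lambda^2/2}$ in expectation.
Choosing greedily, we end with
\[
|S_k|\le\frac{\ln(2N)}{\lambda}+\frac{\lambda K_0}{2}\le\frac34\lambda K_0\qquad\text{for all }k\in\Z_N\setminus\{0\}.
\]
We only need $|S_k|\le\lambda K_0$, which leaves room for rounding errors.

List the $K=2mK_0$ elements $\pm2^js$, where $s$ is a chosen element and $0\le j<m$.
Since $2^m=1$ in $\Z_N$, doubling permutes this list.
Since $2$ is invertible, every nontrivial character of $\Z_N$ has average at most $\lambda$ in absolute value on the list.
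By Parseval's identity, $\bar f$ has variance at most $\lambda^2$.
It has the same mean as $f$, so Chebyshev's inequality finishes the proof.
\end{proof}

A \emph{long label} is a pair $(b,c)$ of a vector of length $K$ and a symmetric $K\times K$ matrix, whose entries are labels as in Lemma~\ref{lem:route}.
We store only the upper triangle of $c$, so symmetry is automatic.
For long labels $(b_z,c_z)$, $z\in\Z_N$, define two tests.
\begin{align*}
A(z,j):&\quad c_z[i,j]=b_{z+s_j}[i]\text{ for all }i\in[K].\\
B(z):&\quad C_{z+s_i}\big(b_z[i],\,b_{2z}[\iota(i)],\,b_{z+1}[i]\big)\text{ holds for all }i\in[K].
\end{align*}

\begin{lemma}\label{lem:amplify}
These tests have the following property.

\textbf{Yes:} Some long labels pass all tests.

\textbf{No:} All long labels fail more than a $0.01$ fraction of the tests $A(z,j)$ or more than a $0.01$ fraction of the tests $B(z)$.
\end{lemma}

\begin{proof}
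In the \textbf{Yes} case, take $b_z[i]:=a_{z+s_i}$ and $c_z[i,j]:=a_{z+s_i+s_j}$.

In the \textbf{No} case, suppose that both fractions are at most $0.01$.
Let $\alpha(y)$ be the fraction of $j$ for which $A(y-s_j,j)$ fails, and let $\beta(y)$ indicate that $B(y)$ fails.
Both functions have mean at most $0.01$.
Call $x$ \emph{good} if $\bar\alpha(x)\le0.02$ and $\bar\beta(x)\le0.02$.
By Lemma~\ref{lem:shifts}, at most a $2\cdot10^4/m^4$ fraction of the $x$ are not good.

Call $o_x(i):=b_{x-s_i}[i]$ the $i$th \emph{opinion} on $x$, and let $a_x$ be a most frequent opinion on $x$.
Fix a good $x$, choose $i,j\in[K]$ independently and uniformly, and put $z:=x-s_i-s_j$.
Each of $A(z,j)$ and $A(z,i)$ fails with probability $\bar\alpha(x)$.
If both pass, then
\[
o_x(i)=c_z[i,j]=c_z[j,i]=o_x(j).
\]
So two random opinions agree with probability at least $0.96$, and at least a $0.96$ fraction of the opinions equal $a_x$.

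Because $2(x-s_i)=2x-s_{\iota(i)}$, the test $B(x-s_i)$ includes the condition
\[
C_x\big(o_x(i),\,o_{2x}(\iota(i)),\,o_{x+1}(i)\big).
\]
Suppose that $x$, $2x$ and $x+1$ are all good.
As $0.02+3\cdot0.04<1$, there is an $i$ for which this test passes and the three opinions are $a_x$, $a_{2x}$ and $a_{x+1}$.
Doubling is a bijection of $\Z_N$, so the labeling $(a_x)$ fails at most a $6\cdot10^4/m^4$ fraction of the circuits.
For large $m$ this contradicts Lemma~\ref{lem:route}.
\end{proof}

The tests use $K$ different shifts.
To merge them into one map, we apply the degree reduction of Papadimitriou and Yannakakis~\cite{PY91} with a monotone expander.

\begin{lemma}\label{lem:ordered}
There are constants $t,\gamma_2>0$ such that we can construct an ordered set $\Omega$ with $|\Omega|\ge N$, maps $f_1,\ldots,f_t:\Omega\to\Omega$, and circuits $\Phi_v$, $v\in\Omega$, of size $m^{\mathcal O(1)}$, as follows.
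Each $f_i$ is the union of two increasing partial maps.
The circuit $\Phi_v$ reads the labels of $v,f_1(v),\ldots,f_t(v)$, which are strings of $m^{\mathcal O(1)}$ bits.

\textbf{Yes:} Some labeling of $\Omega$ satisfies every $\Phi_v$.

\textbf{No:} Every labeling fails at least a $\gamma_2$ fraction of the $\Phi_v$.
\end{lemma}

\begin{proof}
Identify $\Z_N$ with $\{0,\ldots,N-1\}$, and order $\Omega:=[K]\times\Z_N$ lexicographically, with the first coordinate more significant.
Take $\psi_1,\ldots,\psi_d$ from Lemma~\ref{lem:monotone}, and extend each by the identity where it is undefined.
Put $t:=d+3$ and
\begin{gather*}
f_1(j,z):=(j,z+s_j),\qquad f_2(j,z):=(j,2z),\qquad f_3(j,z):=(j,z+1),\\
f_{3+i}(j,z):=(\psi_i(j),z)\quad\text{for }i\in[d].
\end{gather*}
Each of the first three maps is increasing on the set where reduction modulo $N$ takes place, and also on its complement.
The map $f_{3+i}$ is increasing on the set where $\psi_i(j)$ was originally defined, and is the identity elsewhere.

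Each $v=(j,z)$ carries a long label.
The circuit $\Phi_v$ runs $A(z,j)$ and $B(z)$, using the labels of $v,f_1(v),f_2(v),f_3(v)$ for the positions $z,z+s_j,2z,z+1$.
It also checks that $f_4(v),\ldots,f_t(v)$ have the same label as $v$.
The \textbf{Yes} case follows from Lemma~\ref{lem:amplify}.

Suppose that a labeling fails a fraction $\zeta$ of the circuits.
For each $z$, partition $[K]$ according to the label of $(j,z)$, and let $(b_z,c_z)$ be the label of a largest class.
Any other class $X$ has size at most $K/2$, so its images contain at least $c_0|X|$ points outside $X$.
Hence $\Phi_{(j,z)}$ fails for at least $c_0|X|/d$ elements $j\in X$.
It follows that at most a $d\zeta/c_0$ fraction of the pairs $(j,z)$ have a label other than $(b_z,c_z)$.
Since $f_1,f_2,f_3$ are bijections, the long labels $(b_z,c_z)$ fail at most a $(1+4d/c_0)\zeta$ fraction of the tests of each kind.
By Lemma~\ref{lem:amplify}, we may take $\gamma_2:=0.01/(1+4d/c_0)$.
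\end{proof}

\subsection{Passing to Equations and Pages}

The next step is the usual alphabet reduction~\cite{Din07}, arranged so that it respects the order.

\begin{lemma}\label{lem:equations}
There is a constant $\gamma_3>0$ such that we can construct an integer $\tau$ and a system $\sys_0$ of total weight $W_0\ge N$, with ordered variables divided into blocks, as follows.
Each block contains $m^{\mathcal O(1)}$ \emph{internal} equations.
The other equations form $2t$ classes, and the equations of a class join $u$ to $g(u)$ for all $u$ in the domain of an increasing partial map $g$.

\textbf{Yes:} $\unsat(\sys_0)\le\tau$.

\textbf{No:} $\unsat(\sys_0)\ge\tau+\gamma_3W_0$.
\end{lemma}

\begin{proof}
Encode the labels of Lemma~\ref{lem:ordered} by an explicit binary linear code of length $k=m^{\mathcal O(1)}$ and constant relative distance $\delta>0$~\cite{Jus72}.
For each $v\in\Omega$, introduce strings $Y_{v,0},\ldots,Y_{v,t}$ of $k$ variables each.
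A circuit of size $m^{\mathcal O(1)}$ checks that they are codewords whose labels satisfy $\Phi_v$.
Apply Lemma~\ref{lem:tester} to this circuit with $\delta':=\delta/(4(t+1))$.
Repeat the clauses of each formula cyclically until all formulas have the same number $M_0=m^{\mathcal O(1)}$ of clauses, where $k$ divides $M_0$.
The soundness guarantee now holds with $\rho/2$ in place of $\rho$.

Let all variables take values in $\{\pm1\}$.
Add a reference variable $r_v$, and call a literal of the formula of $v$ true if it differs from $r_v$.
For each clause $\ell_1\vee\ell_2\vee\ell_3$, add a variable $y$ and six internal equations of weight one.
They require each pair within $(\ell_1,\ell_2,y)$, and each pair within $(-y,\ell_3,r_v)$, to differ.
A triple violates one of its three equations unless its entries are all equal, in which case it violates three.
Some value of $y$ makes both triples non-constant if and only if the clause is true.
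So every clause costs at least $2$, a true clause can cost exactly $2$, and a false clause costs at least $4$.

For each $v$ and $i\in[t]$, add the equation $r_v=r_{f_i(v)}$ with weight $M_0$, and the equations $Y_{v,i}[h]=Y_{f_i(v),0}[h]$, $h\in[k]$, with weight $M_0/k$ each.
The block of $v$ lists $r_v,Y_{v,0},\ldots,Y_{v,t}$ and then the other variables created for $v$.
The blocks follow the order of $\Omega$.
Each of the two increasing parts of $f_i$ then gives an increasing map on variables, so we obtain $2t$ classes.
We have $W_0=(6+2t)M_0|\Omega|$, and we put $\tau:=2M_0|\Omega|$.
In the \textbf{Yes} case, encoding a satisfying labeling with all $r_v=1$ costs $\tau$.

In the \textbf{No} case, fix an assignment.
Let the \emph{excess} of $v$ be the violated weight of all equations added for $v$, minus $2M_0$.
It is nonnegative.
Call $v$ \emph{bad} if its excess is at least $\kappa M_0$, where $\kappa:=\min\{\rho,\delta/4\}$.

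Suppose that $v$ is not bad.
Then fewer than $\rho M_0/2$ of its clauses are false.
So the truth values of each $Y_{v,i}$ are within relative distance $\delta/4$ of the encoding of a label $\Lambda_{v,i}$, and these labels satisfy $\Phi_v$.
Moreover $r_v=r_{f_i(v)}$, and $Y_{v,i}$ is within relative distance $\delta/4$ of $Y_{f_i(v),0}$.
If $f_i(v)$ is not bad either, the encodings of $\Lambda_{v,i}$ and $\Lambda_{f_i(v),0}$ are within relative distance $3\delta/4$, so the two labels are equal.

Label each $v$ by $\Lambda_{v,0}$, or arbitrarily if $v$ is bad.
This satisfies $\Phi_v$ unless one of $v,f_1(v),\ldots,f_t(v)$ is bad.
Each $f_i$ is at most two-to-one, so at least a $\gamma_2/(1+2t)$ fraction of $\Omega$ is bad.
The lemma follows with $\gamma_3:=\kappa\gamma_2/((1+2t)(6+2t))$.
\end{proof}

Finally we trade subdivisions for pages, in the manner of Dujmovi\'c and Wood~\cite{DuW05}.
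We use the observation that an increasing matching becomes a page when one of its sides is reversed; see~\cite{DSW16,DvW10}.

\begin{proof}[Theorem~\ref{thm:pcp}]
Start from $\sys_0$.
Let $q:=\lceil\sqrt m\rceil$, and fix a constant $r$ such that each block has at most $q^r$ internal equations.
Within a block, number these equations by $r$-digit numbers in base $q$.
Form rows $0,\ldots,r$, each containing one new variable for each end of each internal equation.
In row $0$, sort the ends by the position of their variable.
Obtain the order of row $i$ from that of row $i-1$ by a stable sort on the $i$th least significant digit.
In row $r$, the two ends of each equation are then adjacent.

Subdivide each internal equation $uv$ into a path that goes from $u$ through rows $0,\ldots,r$, crosses to the other end in row $r$, and returns through rows $r,\ldots,0$ to $v$.
Append the rows to the block one after another, writing the even-numbered rows backwards.
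The equations between the old variables and row $0$ form one page.
The equations between rows $i-1$ and $i$ with a given $i$th digit form one page, because the sort is stable and the two rows run in opposite directions.
The equations inside row $r$ form one page.
So each block has at most $rq+2$ local pages and $m^{\mathcal O(1)}$ local equations.

Now take one of the $2t$ classes, with map $g$.
Subdivide the equation between $u$ and $g(u)$ by one new variable $y_u$.
Place these variables after all existing ones, as singleton blocks, in decreasing order of $u$.
The equations $uy_u$ are nested, and so are the equations $g(u)y_u$.
Thus $P:=4t$ global pages suffice.

The new system $\sys$ has $\unsat(\sys)=\unsat(\sys_0)$ and $W_0\le W\le(2r+3)W_0$.
As $W\ge2^m-1$, the layout has the required parameters, and we may take $\gamma:=\gamma_3/(2r+3)$.
\end{proof}

Both parts of the reduction are now in place.

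\begin{proof}[Theorem~\ref{thm:disk}]
We may assume that $\gamma$ is rational and less than $1$.
Apply Theorem~\ref{thm:realize} with $\eta:=\gamma/2$ to an instance of Theorem~\ref{thm:pcp}.
This takes polynomial time, because $P$ is constant and
\[
(16M/\eta)^L=2^{\mathcal O(\sqrt{\log W}\,\log\log W)}=W^{o(1)}.
\]
Let $\theta:=|E(G)|-R\tau-\gamma RW/2$, and note that $\theta\le8RW$.
In the \textbf{Yes} case $\mc(G)\ge\theta$.
In the \textbf{No} case $\mc(G)\le\theta-\gamma RW/2\le(1-\gamma/16)\theta$.
Any $c<\gamma/16$ therefore works.
\end{proof}

\section{Approximating Maximum Cut on Graphs of Bounded Mim-Width}\label{sec:mim}

Up to an additive constant, the number of satisfied constraints in an instance of \CSP is
\[
f(x)=\sum_{uv\in E}J_{uv}x_ux_v+\ip bx,\qquad x\in\{\pm1\}^V,
\]
where $|J_{uv}|\le1$ and $|b_u|\le d_u$.
A random assignment satisfies at least $|E|/4$ constraints in expectation.
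So Theorem~\ref{thm:mim} follows from the next statement by rescaling $\eps$.

\begin{theorem}\label{thm:additive}
Given $\eps\in(0,1)$ and a branch decomposition of mim-width at most $w$, one can sample $y\in\{\pm1\}^V$ with $\expect f(y)\ge\max_xf(x)-18\eps|E|$ in time $n^{\poly(w/\eps)}$.
\end{theorem}

We assume $E\neq\emptyset$ and write $\ell:=\lceil\log n\rceil$.

\subsection{Finding Short Messages}

Mim-width enters the proof only through the following lemma.

\begin{lemma}\label{lem:tree}
In polynomial time we can find a rooted binary tree of depth $h=\mathcal O(\log n)$ whose nodes are subsets of $V$, such that the root is $V$, the leaves are the singletons, and the two children of a node partition it.
Moreover, for every node $A$, every nonempty $U\subseteq A$ and every $Y\subseteq V\setminus A$,
\begin{equation}\label{eq:union}
|N(U)\cap Y|\le4w\max_{u\in U}|N(u)\cap Y|.
\end{equation}
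\end{lemma}

\begin{proof}
Split the decomposition tree recursively by deleting edges, until all pieces are single nodes.
If a piece is incident with at most three deleted edges, delete an edge that leaves at most $5/6$ of its nodes on either side.
If it is incident with four, delete an edge that separates two of them from the other two.
Both edges exist because the tree has maximum degree three.
No piece is incident with more than four deleted edges, and at least every second split on a branch is balanced.
Replace each piece by its set of vertices of $G$, discard empty sets, and suppress nodes with one child.

The complement of a node $A$ is a union of at most four sides of cuts of the decomposition.
So an induced matching in the bipartite graph between $A$ and $V\setminus A$ has at most $4w$ edges.
Take a minimal $U'\subseteq U$ with $N(U')\cap Y=N(U)\cap Y$.
Each vertex of $U'$ has a private neighbor in $Y$, and these pairs form such a matching.
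Hence $|U'|\le4w$.
\end{proof}

Let $A$ be a non-root node with sibling $\bar A$.
For $u\in A$ put $d_A(u):=|N(u)\cap\bar A|$, and let $e_A$ be the number of edges between $A$ and $\bar A$.
Summing over non-root nodes, $\sum_{A\ni u}d_A(u)=d_u$ and $\sum_Ae_A=2|E|$.
The \emph{field} of $y\in\{\pm1\}^{\bar A}$ is the vector in $\mathbb R^A$ with entries $\sum_{v\in N(u)\cap\bar A}J_{uv}y_v$.
For $0\le j<\ell$, let $U_{A,j}:=\{u\in A:2^j\le d_A(u)<2^{j+1}\}$.

\begin{lemma}\label{lem:net}
There is $C_0=2^{\poly(w/\eps)}$ such that, for each nonempty $U=U_{A,j}$, we can compute in time $\poly(n,C_0)$ a list $\mathcal N_{A,j}$ of at most $C_0$ vectors $g\in\mathbb Q^U$ with $|g_u|\le d_A(u)$.
The restriction of any field to $U$ is within $\ell_1$-distance $\eps2^j|U|$ of a vector in the list.
\end{lemma}

\begin{proof}
By \eqref{eq:union}, the set $Y:=N(U)\cap\bar A$ has size at most $8w2^j$.
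Let $F$ be the $U\times Y$ matrix with entries $J_{uv}\sqrt{|Y|}/(2^j\sqrt{|U|})$ on edges and $0$ elsewhere.
It has at most $2^{j+1}|U|$ nonzero entries, so its squared Frobenius norm is at most $16w$.
Hence at most $64w/\eps^2$ of its singular values exceed $\eps/2$.
The image of the unit sphere under $F$ therefore lies within Euclidean distance $\eps/2$ of a ball of radius $4\sqrt w$ in a subspace of dimension at most $64w/\eps^2$.
A grid of $2^{\poly(w/\eps)}$ points covers this ball to within $\eps/4$, which leaves $\eps/4$ for numerical error.

Every restricted field is $2^j\sqrt{|U|}\,Fy'$ for a unit vector $y'$.
So we scale the grid by $2^j\sqrt{|U|}$ and use $\|\cdot\|_1\le\sqrt{|U|}\,\|\cdot\|_2$.
Finally, truncating entry $u$ to $[-d_A(u),d_A(u)]$ does not increase the distance to any field.
\end{proof}

A \emph{message} for $A$ is a choice of one vector from each list $\mathcal N_{A,j}$.
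We view it as a vector $g\in\mathbb R^A$, with $g_u=0$ when $d_A(u)=0$.
There are at most $C_0^\ell$ messages, and every field is within $\ell_1$-distance $\eps e_A$ of one of them.

\subsection{Remembering Messages at Random}

Let $k$ be the least power of two with $k\ge\eps^{-2}$.
The \emph{cell} $(i,j)$ of $A$ is the set of $u\in U_{A,j}$ with $\lfloor\log d_u\rfloor=i$.
The cell and its vertices have \emph{level} $a:=\max\{0,i-j-\log k\}$ at $A$.
For a vertex $u$ in this cell,
\begin{equation}\label{eq:level}
2^{-a}\le k2^{j-i}\qquad\text{and}\qquad2^a-1\le\frac{2d_u}{k\,d_A(u)}.
\end{equation}

A \emph{state} at a node $A$ consists of packets.
A \emph{packet} is named by a pair $(A',a)$, where $A'\supseteq A$ is a non-root node and $0\le a<\ell$, and no name occurs twice.
For each cell $(i,j)$ of $A'$ that has level $a$ and meets $A$, the packet holds one \emph{record}, which is a vector from $\mathcal N_{A',j}$.
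The \emph{size} of the packet is $1+a$ plus its number of records.
We require the total size of a state to be at most
\[
S_{\max}:=(4h+18kw\ell)/\eps .
\]
A state $\sigma$ defines a vector $\phi^\sigma\in\mathbb R^A$.
Its entry $\phi^\sigma_u$ is $b_u$ plus the sum of $2^ag_u$ over all records $g$ whose cell contains $u$, where $a$ is the level of that cell.

To describe a state, list for each $A'\supseteq A$ the levels of its packets in unary, and then the indices of all records.
This takes $\mathcal O(h+S_{\max}\log C_0)$ bits.
So each node has $n^{\poly(w/\eps)}$ states.

The procedure $\textsc{Pass}(A,\sigma,g)$ takes a state $\sigma$ at the parent of $A$ and a message $g$ for $A$.
It returns a state $\sigma'$ at $A$ and a number $\beta_A$.
\begin{enumerate}
\item Delete from $\sigma$ the records whose cells do not meet $A$.
\item Toss independent coins $\chi_{A,a}\in\{0,1\}$, $0\le a<\ell$, with $\prob[\chi_{A,a}=1]=2^{-a}$. Put $\hat g_u:=2^a\chi_{A,a}\,g_u$ if $u$ has level $a$ at $A$, and $\hat g_u:=0$ if $d_A(u)=0$.
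\item Add the packets $(A,a)$ with $\chi_{A,a}=1$, taking their records from $g$, and put $\beta_A:=0$. If this would make the size exceed $S_{\max}$, add nothing and put $\beta_A:=\|\hat g\|_1$ instead.
\end{enumerate}
By construction, with $\phi^\sigma$ restricted to $A$,
\begin{equation}\label{eq:pass}
\expect\,\hat g=g\qquad\text{and}\qquad\|\phi^{\sigma'}-\phi^\sigma-\hat g\|_1=\beta_A .
\end{equation}

Fix an order on the two children of each internal node.
A \emph{policy} $\pi$ assigns to each internal node $A$ and each state $\sigma$ at $A$ a message for the first child.
Given a policy, Algorithm~\ref{alg:solve} returns an assignment of $A$ and a \emph{score}.

\begin{algorithm}[H]
\caption{$\textsc{Solve}(A,\sigma)$}
\label{alg:solve}
\begin{algorithmic}
\If{$A=\{u\}$}
\State return $y_u\in\{\pm1\}$ maximizing $\phi^\sigma_uy_u$, with score $\phi^\sigma_uy_u$
\EndIf
\State let $A_1,A_2$ be the children of $A$
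\State $g^1\gets\pi(A,\sigma)$
\State $(\sigma_1,\beta_1)\gets\textsc{Pass}(A_1,\sigma,g^1)$, then $(y^1,s_1)\gets\textsc{Solve}(A_1,\sigma_1)$
\State $g^2\gets$ a message for $A_2$ nearest in $\ell_1$ to the field of $y^1$
\State $(\sigma_2,\beta_2)\gets\textsc{Pass}(A_2,\sigma,g^2)$, then $(y^2,s_2)\gets\textsc{Solve}(A_2,\sigma_2)$
\State return $(y^1,y^2)$, with score $s_1+s_2+\beta_1+\beta_2-\ip{g^1}{y^1}$
\end{algorithmic}
\end{algorithm}

A \emph{full run} is a call $\textsc{Solve}(V,\emptyset)$.
It calls \textsc{Pass} once for each non-root node $A$, with a message that we denote by $g^A$.
We first show that little is lost to the size limit.

\begin{lemma}\label{lem:overflow}
In a full run with any policy, $\expect\,\beta_A\le\eps e_A$ for every non-root node $A$.
\end{lemma}

\begin{proof}
For a non-root node $A'\supseteq A$, let $n_{A',a}$ be the number of cells of $A'$ that have level $a$ and meet $A$.
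Put
\[
X:=\sum_{A'\supseteq A}\sum_a\chi_{A',a}\,(1+a+n_{A',a}).
\]
This depends only on the coins, and $\beta_A=0$ unless $X>S_{\max}$.
The terms $1+a$ contribute at most $4h$ to $\expect X$.

To bound the other terms, fix $i$ and let $U:=\{u\in A:2^i\le d_u<2^{i+1}\}$.
If the cell $(i,j)$ of $A'$ meets $A$, then $2^j\le|N(U)\cap\bar A'|$.
So the sum of $2^j$ over these cells of $A'$ is at most $2|N(U)\cap\bar A'|$.
The siblings $\bar A'$ partition $V\setminus A$, so by \eqref{eq:union} the sum over all $A'$ is at most $2|N(U)\setminus A|\le16w2^i$.
By \eqref{eq:level}, the cells with this $i$ contribute at most $16kw$ to $\expect X$.
Hence $\expect X\le4h+16kw\ell$.

Conditioning on $\chi_{A,a}=1$ adds at most $1+a+n_{A,a}\le\ell+\ell(1+\log k)\le2k\ell$ to this expectation.
By Markov's inequality, $\prob[X>S_{\max}\mid\chi_{A,a}=1]\le\eps$.
Since $|g^A_u|\le d_A(u)$ always holds, a vertex $u$ of level $a$ contributes at most $2^ad_A(u)\cdot2^{-a}\eps$ to $\expect\,\beta_A$.
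Summing over $u\in A$ gives the claim.
\end{proof}

Next we show that no policy can earn a score much above the true value.

\begin{lemma}\label{lem:sound}
With any policy, the assignment $y$ and score $s$ of a full run satisfy $\expect f(y)\ge\expect s-8\eps|E|$.
\end{lemma}

\begin{proof}
Let $\phi_u$ be the value of $\phi^\sigma_u$ at the leaf $\{u\}$.
Unrolling the recursion gives
\[
s=\sum_u\phi_uy_u+\sum_A\beta_A-\sum_{A\text{ a first child}}\ip{g^A}{y}.
\]
By \eqref{eq:pass}, the vector $\phi$ is within $\ell_1$-distance $\sum_A\beta_A$ of the vector with entries $b_u+\sum_{A\ni u}\hat g^A_u$.
With $\nu_u:=\sum_{A\ni u}(\hat g^A_u-g^A_u)$, we obtain
\[
s\le\ip by+\sum_{A\text{ a second child}}\ip{g^A}{y}+\sum_u|\nu_u|+2\sum_A\beta_A .
\]
The message of a second child $A$ is within $\eps e_A$ of the field of $y$ on $\bar A$.
Each edge joins exactly one pair of siblings, so the first two terms sum to at most $f(y)+\eps|E|$.

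The coins of $A$ are tossed after $g^A$ and the terms of all proper ancestors of $A$ are determined.
So $\nu_u$ is a sum of martingale differences, and \eqref{eq:level} gives
\[
\expect\,\nu_u^2\le\sum_{A\ni u,\ d_A(u)>0}\frac{2d_u}{k\,d_A(u)}\,d_A(u)^2=\frac{2d_u^2}{k}\le2\eps^2d_u^2 .
\]
Thus $\sum_u\expect|\nu_u|\le3\eps|E|$.
By Lemma~\ref{lem:overflow}, the last term has expectation at most $4\eps|E|$.
\end{proof}

\subsection{Finding a Good Policy}

Call a policy \emph{nearly greedy} if, for every internal node $A$ and state $\sigma$, changing only $\pi(A,\sigma)$ cannot raise the expected score of $\textsc{Solve}(A,\sigma)$ by more than $\eps/n$.
Write $q_A(x):=\sum_{uv\in E[A]}J_{uv}x_ux_v$ and $\operatorname{err}(A):=3\eps|E[A]|+(|A|-1)\eps/n$.

\begin{lemma}\label{lem:complete}
With a nearly greedy policy, the expected score of $\textsc{Solve}(A,\sigma)$ is at least $q_A(x)+\ip{\phi^\sigma}{x}-\operatorname{err}(A)$ for all $A$, $\sigma$ and $x\in\{\pm1\}^A$.
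\end{lemma}

\begin{proof}
We use induction, the case of a leaf being immediate.
Write $x=(x^1,x^2)$ and $e:=e_{A_1}$, and let $J(\cdot,\cdot)$ be the bilinear form of the edges between $A_1$ and $A_2$.
Consider choosing for $g^1$ a message within $\eps e$ of the field of $x^2$.
The induction hypothesis and \eqref{eq:pass} give, for $i=1,2$,
\[
\expect[s_i+\beta_i]\ge q_{A_i}(x^i)+\ip{\phi^\sigma}{x^i}+\expect\ip{g^i}{x^i}-\operatorname{err}(A_i).
\]
For every outcome $y^1$,
\[
\ip{g^1}{x^1}\ge J(x^1,x^2)-\eps e,\qquad
\ip{g^2}{x^2}\ge J(y^1,x^2)-\eps e,\qquad
\ip{g^1}{y^1}\le J(y^1,x^2)+\eps e .
\]
The terms $J(y^1,x^2)$ cancel in the score.
So this choice of $g^1$ has expected score at least
\[
q_A(x)+\ip{\phi^\sigma}{x}-3\eps e-\operatorname{err}(A_1)-\operatorname{err}(A_2).
\]
The choice made by the policy loses at most another $\eps/n$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:additive}]
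Build the policy from the leaves up.
For each internal node $A$, state $\sigma$ and message $g^1$, estimate the expected score by running Algorithm~\ref{alg:solve} repeatedly, with the policy already fixed below $A$.
Let $\pi(A,\sigma)$ be a message with the largest estimate.

There are $n^{\poly(w/\eps)}$ triples $(A,\sigma,g^1)$, each run visits each node at most once, and every score has absolute value $\mathcal O(n^3)$.
By Hoeffding's inequality and a union bound, $n^{\poly(w/\eps)}$ runs make all estimates accurate to $\eps/(2n)$ with probability at least $1-\eps$.
In that event the policy is nearly greedy.

Output the assignment of a fresh full run.
For a nearly greedy policy, Lemma~\ref{lem:complete} gives $\expect s\ge\max_xf(x)-4\eps|E|$, and Lemma~\ref{lem:sound} then gives $\expect f(y)\ge\max_xf(x)-12\eps|E|$.
Since $|f|\le3|E|$, inaccurate estimates cost at most another $6\eps|E|$ in expectation.
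\end{proof}

\end{document}
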